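\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\D}{\R\times\V}
\newcommand{\dR}{\partial\R}
\newcommand{\vd}{v\cdot\nabla}
\newcommand{\ue}{u_\eps}
\newcommand{\Le}{L_\eps}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip\noindent{\em Step #1:}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp diffusion asymptotics]{Sharp diffusion asymptotics for linear transport with rough coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the error in the diffusion approximation of stationary linear transport on Lipschitz domains with bounded measurable coefficients. In the $L^2$ operator norm, the error is comparable to the squared $L^2$ modulus of continuity of the limiting flux at the scale $\eps$ of the mean free path. Under the same assumptions we prove convergence in $L^\infty$. The rate $O(\eps)$ holds in $L^2$ if the scattering coefficient is of class $C^{0,1/2}$ and jumps only across disjoint Lipschitz interfaces. It holds in every $L^p$, $1\le p\le\infty$, for $C^{0,1/2}$ coefficients on $C^{1,1/2}$ domains. Neither the rate nor the H\"older exponent of the coefficient can be improved.
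\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper is concerned with the transport problem
\begin{align}
\vd\ue+\eps\gamma\ue&=\tfrac{\sigma}{\eps}(K-I)\ue+\eps f &&\text{in }\D,\label{eq:rte1}\\
\ue&=0&&\text{on }\dR\times\V,\ n\cdot v<0,\label{eq:rte2}
\end{align}
for a small mean free path $\eps$. The domain $\R\subset\RR^3$ is bounded, $\V$ is the unit sphere with normalized surface measure, and $\gamma$, $\sigma$, $f$ depend on the position only. The model case is isotropic scattering,
\begin{align}\label{eq:iso}
Ku=\bar u:=\int_\V u\dd v .
\end{align}
Formal expansions \cite{HM,LK} predict that $\ue=u_0+O(\eps)$, where
\begin{align}\label{eq:da}
-\dv(\sigma^{-1}A\nabla u_0)+\gamma u_0=f\quad\text{in }\R,\qquad u_0=0\quad\text{on }\dR,
\end{align}
with $A=\frac13I$ in the case \eqref{eq:iso}. Proofs for smooth problems can be found in \cite{BSS,DL}.

The rough case was studied by Egger and Schlottbom \cite{ES}. They proved that $\ue\to u_0$ in $L^2$ for Lipschitz domains and measurable coefficients with positive upper and lower bounds. They obtained the rate $O(\eps)$ in $L^2$ when $\dR\in C^{1,1}$, $\sigma\in W^{1,\infty}(\R)$, and $f\in L^p(\R)$ with $p>3$, which excludes corners and material interfaces. They also left two questions open: whether $\ue\to u_0$ in $L^\infty$ without additional regularity, and whether their bound $O(\eps^{2/p})$ in $L^p$, $p>2$, can be improved to $O(\eps)$.

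We answer both questions affirmatively, and we find the exact order of the $L^2$ error without any regularity assumption. The error is measured by
\[
E_p(\eps)=\sup\big\{\|\ue-u_0\|_{L^p(\D)}:\ \|f\|_{L^p(\R)}\le1\big\}.
\]
Its size is governed by the field $q=\sigma^{-1}\nabla u_0$, which is the diffusive flux up to the constant factor $-A$. We extend $q$ by zero to $\RR^3$ and set
\[
\omega(q,t)=\sup_{|h|\le t}\|q(\cdot+h)-q\|_{L^2(\RR^3)},\qquad
\Omega(t)=\sup_{\|f\|_{L^2(\R)}\le1}\omega(q,t).
\]
Note that $\Omega$ depends on the diffusion problem alone. With $\preceq$ and $\approx$ denoting one- and two-sided bounds up to constants, our results read as follows.

\begin{theorem}\label{thm:main}
Let $\R$ be a bounded Lipschitz domain, let $0<c\le\gamma,\sigma\le c^{-1}$, and assume \eqref{eq:iso}. Then, for all sufficiently small $\eps$ and all $1\le p\le\infty$:\\
(i) The order of the error in $L^2$ is given by
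\[
E_2(\eps)\approx\Omega(\eps)^2 .
\]
(ii) There is $\theta=\theta(\R,c)>0$ such that
\[
\eps\preceq E_p(\eps)\preceq\Omega(\eps)^\theta,\qquad\text{and}\qquad\Omega(\eps)\to0\quad\text{as }\eps\to0 .
\]
In particular, $\ue\to u_0$ in $L^\infty(\D)$ for every bounded $f$.\\
(iii) Let $0<\alpha\le\frac12$. If $\sigma\in C^{0,\alpha}(\overline\R)$, or if $\sigma$ is piecewise of this class with jumps across disjoint Lipschitz interfaces as in (A4) below, then
\[
E_2(\eps)\preceq\eps^{2\alpha}.
\]
(iv) If $0<\alpha\le\frac12$, $\sigma\in C^{0,\alpha}(\overline\R)$, and $\dR\in C^{1,\alpha}$, then
\[
E_p(\eps)\preceq\eps^{2\alpha}.
\]
(v) For every $\R$ and every $0<\alpha\le\frac12$ there is $\sigma\in C^{0,\alpha}(\overline\R)$ with $E_p(\eps)\succeq\eps^{2\alpha}$. No rate is valid for all continuous $\sigma$, and no power rate is valid for all piecewise constant $\sigma$.\\
The constants in (i) and (ii) depend only on $\R$ and $c$.
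\end{theorem}

Parts (i)--(iv) will be proved for a class of anisotropic scattering kernels; see Theorems~\ref{thm:L2}--\ref{thm:rateinf}. For $\alpha=\frac12$, parts (iii) and (iv) give the rate $O(\eps)$.

Let us compare with other work. Convergence without a rate for time-dependent problems in composite media is shown in \cite{BBGS}. Much recent research deals with constant coefficients and inflow data of order one, which create a boundary layer at leading order \cite{WG}. In that setting, Guo and Wu \cite{GW} prove the rate $O(\eps^{1/2})$ in $L^2$ on $C^3$ domains. Ouyang and Wu \cite{OW} obtain this rate on polygons, as well as an expansion in $L^\infty$ on convex polygons. These results neither contain nor follow from ours. For rough coefficients we know of no improvement of \cite{ES}.

Our upper bound in (i) starts from the first order expansion used in \cite{ES}. We smooth the corrector at the scale $\eps$ and then gain a second factor $\Omega(\eps)$ by duality. This combination is borrowed from the operator estimates of periodic homogenization \cite{Su,ZP}, and a related cancellation between test functions appears in \cite{ES,GW}. The lower bound rests on an exact identity for $(f,\ue-u_0)$. The identity reflects the known fact that diffusion is a Galerkin approximation of even-parity transport; see e.g.\ \cite{Sch}. An averaging estimate in the spirit of \cite{GLPS} then recovers the modulus of $q$ from the error.

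For (ii) we adapt Stampacchia's truncation method \cite{St} to the transport equation. The last passage to $L^\infty$ uses integration along characteristics, as in \cite{Guo}. Part (iii) is reduced by (i) to an elliptic estimate. We prove the latter with Savar\'e's translation method \cite{Sa} and a dyadic perturbation argument; for closely related elliptic results see \cite{EFV,KS}. For (iv) we transfer the elliptic $W^{1,p}$ estimate to the transport problem by interpolation.

Sections~\ref{sec:not} and \ref{sec:prelim} contain notation and assumptions, and Section~\ref{sec:apriori} provides the a-priori estimates. The five parts of Theorem~\ref{thm:main} are proved in this order in Sections~\ref{sec:L2}--\ref{sec:sharp}. Section~\ref{sec:disc} describes the limits of the results.

\section{Notation}\label{sec:not}

\noindent
Throughout, $0<\eps\le1$ and
\begin{itemize}
\item[(A1)] $\R\subset\RR^3$ is a bounded Lipschitz domain.
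\end{itemize}
Functions of $x$ are regarded as functions of $(x,v)$. Unless stated otherwise, functions on $\R$ or $\D$ are extended by zero, and derivatives are taken in $\R$ before the extension. We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3\times\V)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product when $p=2$. We further set
\[
u^\perp=u-\bar u,\qquad \check u(x,v)=u(x,-v),\qquad\delta_hu=u(\cdot+h,v)-u .
\]
The modulus $\omega(g,t)=\sup_{|h|\le t}\|\delta_hg\|$ is used for all scalar or vector valued $g\in L^2(\R)$.

Let $\Gamma_-$ be the part of $\Gamma=\dR\times\V$ where $v\cdot n<0$, and let $|u|_\Gamma^2=\int_\Gamma u^2|v\cdot n|$. The energy spaces are
\[
\VV=\{u\in L^2(\D):\vd u\in L^2(\D),\ |u|_\Gamma<\infty\},\qquad
\VV_0=\{u\in\VV:u|_{\Gamma_-}=0\}.
\]
Green's formula $(\vd u,w)+(u,\vd w)=\int_\Gamma uw\,v\cdot n$ holds on $\VV$; see \cite{Ag}. Almost every line with direction $v$ meets $\R$ in finitely many intervals. A function $u\in\VV$ is of class $H^1$ on these intervals, and its values at their end points are its traces. By the area formula, summing $u^2$ over the end points and integrating over all lines gives $|u|_\Gamma^2$. We shall use the norm
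\[
\en{u}^2=\eps^{-1}|u|_\Gamma^2+\eps^{-2}\|u^\perp\|^2+\|u\|^2 .
\]

Let $\rho_t=t^{-3}\rho(\cdot/t)$ be a standard mollifier supported in the ball of radius $t$. We define
\[
\eta_t=\min\{1,t^{-1}\dist(\cdot,\RR^3\setminus\R)\},\qquad S_tg=\eta_t\,(\rho_t*g)\in H_0^1(\R),
\]
and $\R_t=\{x\in\R:\dist(x,\dR)<t\}$.

The constants in $\preceq$, $\approx$, and $O(\cdot)$ depend only on $\R$ and on the constant $c$ of (A2)--(A3) below. In Sections~\ref{sec:rate2}--\ref{sec:sharp} they may also depend on the regularity assumptions made there.

\section{Assumptions and preliminaries}\label{sec:prelim}

\noindent
We assume that, for some $0<c\le1$,
\begin{itemize}\parskip1ex
\item[(A2)] $\gamma$ and $\sigma$ are measurable, and $c\le\gamma,\sigma\le c^{-1}$;
\item[(A3)] $(Ku)(v)=\int_\V k(v,v')u(v')\dd v'$, where $0\le k\le c^{-1}$, $K1=1$,
\[
k(v,v')=k(v',v)=k(-v,-v'),\qquad ((I-K)u,u)_{L^2(\V)}\ge c\|u^\perp\|^2_{L^2(\V)} .
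\]
\end{itemize}
This covers isotropic, Rayleigh, and Henyey--Greenstein scattering. Let $\chi:\V\to\RR^3$ be the solution of $(I-K)\chi=v$ with $\bar\chi=0$. It is odd, and it is bounded because $\chi=v+K\chi$. Moreover, $\|\chi\cdot b\|_{L^2(\V)}\approx|b|$ for constant vectors $b$. The matrix in \eqref{eq:da} is
\[
A=\overline{v\otimes\chi}=\overline{(I-K)\chi\otimes\chi}.
\]
It is symmetric, and $b\cdot Ab\approx|b|^2$. The weak solution of \eqref{eq:da} therefore satisfies
\begin{align}\label{eq:ell}
\|u_0\|+\|q\|+\|\dv Aq\|\preceq\|f\|,\qquad\|u_0\|_\infty\preceq\|f\|_\infty .
\end{align}

Problem \eqref{eq:rte1}--\eqref{eq:rte2} asks for $\ue\in\VV_0$ with $\Le\ue=f$, where
\[
\Le u=\eps^{-1}\vd u+\eps^{-2}\sigma(I-K)u+\gamma u .
\]
We take the following facts from the standard theory \cite{DL,ESLp}. For $\lambda\ge0$ and $h\in L^2(\D)$, the equation $(\Le+\lambda)w=h$ has a unique solution $w=T_\lambda h\in\VV_0$, and
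\begin{align}\label{eq:res}
\|T_\lambda h\|_p\le(c+\lambda)^{-1}\|h\|_p,\qquad1\le p\le\infty .
\end{align}
The same is true with $\R$ replaced by $\RR^3$. If $w\in\VV$ and $\Le w=0$, the maximum principle $\|w\|_\infty\le\|w\|_{L^\infty(\Gamma_-)}$ holds. For $p<2$, the solution operators are extended to $L^p$ by continuity.

Green's formula and (A3) show that, for $u,w\in\VV_0$,
\begin{align}
(\Le u,u)&=\tfrac1{2\eps}|u|_\Gamma^2+\eps^{-2}(\sigma(I-K)u,u)+(\gamma u,u)\approx\en{u}^2,\label{eq:coer}\\
(\Le u,\check w)&=(\check u,\Le w).\label{eq:sym}
\end{align}
If $\bar F=0$, then $(F,w)=(F,w^\perp)$, and \eqref{eq:coer} gives
\begin{align}\label{eq:energy}
\en{w}^2+\lambda\|w\|^2\preceq\|g\|^2+\|F\|^2\qquad\text{for }w=T_\lambda(g+\eps^{-1}F).
\end{align}

We also need two properties of the modulus $\omega$.

\begin{lemma}\label{lem:mod}
Let (A1) hold, $g\in L^2(\R)$, and $0<t\le1$. Then, with $\hat g$ the Fourier transform of $g$,
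\begin{gather}
\omega(g,t)^2\approx\int_{\RR^3}\min\{1,t|\xi|\}^2|\hat g|^2\dd\xi\approx\frac1t\int_0^t\|\delta_{sv}g\|^2\dd s,\label{eq:mod1}\\
\|g\|_{L^2(\R_t)}+\|g-S_tg\|+t\|\nabla S_tg\|\preceq\omega(g,t).\label{eq:mod2}
\end{gather}
\end{lemma}
\begin{proof}
For a unit vector $e$ and $\xi=|\xi|e$ we have
\begin{align}\label{eq:symbol}
\frac1t\int_0^t|\exp(isv\cdot\xi)-1|^2\dd s\approx\min\{1,t|v\cdot\xi|\}^2\ge\min\{1,t|\xi|\}^2|v\cdot e|^2 .
\end{align}
By Plancherel's theorem, each of the first two terms in \eqref{eq:mod1} is bounded by a multiple of the next one. The third is at most the first.

For $x\in\R_t$, the ball $B(x,2t)$ contains a subset of $\RR^3\setminus\R$ of measure $\succeq t^3$. Hence $|g(x)|^2\preceq t^{-3}\int_{|h|<2t}|\delta_hg(x)|^2\dd h$. Since $\omega(g,2t)\le2\omega(g,t)$, this bounds the first term in \eqref{eq:mod2}. The others follow from $\|g-\rho_t*g\|+t\|\nabla\rho_t*g\|\preceq\omega(g,t)$, because $\eta_t=1$ on $\R\setminus\R_t$ and $|\nabla\eta_t|\le1/t$.
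\end{proof}

\section{A-priori estimates}\label{sec:apriori}

\noindent
Assumptions (A1)--(A3) are in force from now on. The first lemma controls the spatial regularity of the average of a function, and at the same time that of its component along $\chi$.

\begin{lemma}\label{lem:avg}
For all $u\in\VV$ and $b\in L^2(\R)^3$,
\[
\omega(\bar u,\eps)+\omega(b,\eps)\preceq\eps\|\vd u\|+\eps^{1/2}|u|_\Gamma+\|u^\perp-\chi\cdot b\| .
\]
\end{lemma}
\begin{proof}
Denote the right-hand side by $X$. Let $y\in H^1(a_1,a_2)$ be extended by zero to the real line. Its distributional derivative consists of $y'$ and two Dirac masses, so that
\[
\|y(\cdot+s)-y\|_{L^2(\RR)}\le s\|y'\|_{L^2(a_1,a_2)}+s^{1/2}(|y(a_1)|+|y(a_2)|).
\]
We apply this on each interval in which a line meets $\R$. At any point, at most two intervals contribute to the difference. Summation and integration over the lines thus give $\|\delta_{sv}u\|\preceq X$ for $0<s\le\eps$, and consequently $\|\delta_{sv}(\bar u+\chi\cdot b)\|\preceq X$. By \eqref{eq:symbol},
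\[
\int_{\RR^3}\min\{1,\eps|\xi|\}^2\int_\V\Big|v\cdot\frac{\xi}{|\xi|}\Big|^2\,\big|\hat{\bar u}(\xi)+\chi(v)\cdot\hat b(\xi)\big|^2\dd v\dd\xi\preceq X^2 .
\]
The function $\hat{\bar u}(\xi)+\chi\cdot\hat b(\xi)$ has norm comparable to $|\hat{\bar u}(\xi)|+|\hat b(\xi)|$ in both $L^2(\V)$ and $L^\infty(\V)$. The set $\{|v\cdot\xi|<\tau|\xi|\}$ has measure $\tau$. Discarding it for a small fixed $\tau$, we find that the inner integral is $\succeq|\hat{\bar u}|^2+|\hat b|^2$. Now use \eqref{eq:mod1}.
\end{proof}

The remaining two lemmas give pointwise bounds. Their constants do not depend on $\lambda\ge0$.

\begin{lemma}\label{lem:char}
Let $w=T_\lambda h$ with $h\in L^2\cap L^\infty$, on $\R$ or on $\RR^3$. Then, for $\ell\ge0$ and $p\in\{4,6\}$,
\[
\|w\|_\infty\preceq\ell+\eps^{-3/p}\|(|w|-\ell)_+\|_p+\eps^2\|h\|_\infty .
\]
\end{lemma}
\begin{proof}
Let $m=\overline{|w|}$, so that $|Kw|\le c^{-1}m$. Integration along the backward characteristic yields
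\[
|w(x,v)|\preceq\frac1\eps\int_0^\infty\exp(-cs/\eps)\,m(x-sv)\dd s+\eps^2\|h\|_\infty .
\]
It is therefore enough to bound $m$. Averaging in $v$ gives $m\preceq\kappa_\eps*m+\eps^2\|h\|_\infty$ with $\kappa_\eps(x)=\eps^{-1}|x|^{-2}\exp(-c|x|/\eps)$. We have $\|\kappa_\eps\|_1\preceq1$ and, since $p>3$, $\|\kappa_\eps\|_{p'}\preceq\eps^{-3/p}$. The claim follows from $m\le\ell+\overline{(|w|-\ell)_+}$.
\end{proof}

\begin{lemma}\label{lem:trunc}
Let $|g|,|F|\le1$ on $\D$ and $\bar F=0$. Then $w=T_\lambda(g+\eps^{-1}F)$ satisfies
\[
\|w\|_\infty\preceq(1+\lambda)^{-1/8}(\|g\|+\|F\|)^{1/4}+\eps .
\]
\end{lemma}
\begin{proof}
For $\ell\ge0$ let $y=(w-\ell)_+\in\VV_0$, $Q=\{w>\ell\}\subset\D$, and $\mu=|Q|$. On $Q$ we have $(I-K)w\ge(I-K)y$ and $(\gamma+\lambda)w\ge\gamma y$. Hence
\begin{align}\label{eq:sub}
\eps^{-1}\vd y+1_Q\,\eps^{-2}\sigma(I-K)y+\gamma y\le1_Q\,(g+\eps^{-1}F).
\end{align}
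Fix $x$ and let $\mu_x$ be the measure of the section of $Q$ at $x$. We claim that
\[
|\overline{Fy}|\le(2\mu_x)^{1/2}\|y^\perp\|_{L^2(\V)} .
\]
For $\mu_x\ge\frac12$ this follows from $\overline{Fy}=\overline{Fy^\perp}$. For $\mu_x<\frac12$ we use $\bar y^2\le\mu_x\|y\|_{L^2(\V)}^2$, which implies both $|\overline{Fy}|\le\mu_x^{1/2}\|y\|_{L^2(\V)}$ and $\|y\|^2_{L^2(\V)}\le2\|y^\perp\|^2_{L^2(\V)}$. Testing \eqref{eq:sub} with $y$ and using \eqref{eq:coer}, we now obtain $\en{y}\preceq\mu^{1/2}$.

By \eqref{eq:sub}, $\vd y\le\Phi:=\eps^{-1}\sigma|(I-K)y|+2\cdot1_Q$, and $\|\Phi\|\preceq\mu^{1/2}$. Along a characteristic, the zero extension of $y$ is continuous on entering $\R$ and can only jump down on leaving it. Thus $\delta_{sv}y\le\int_0^s\Phi(x+\tau v,v)\dd\tau$, and
\[
\|(\delta_{sv}\bar y)_+\|\le s\|\Phi\|+2\|y^\perp\|\preceq\eps\mu^{1/2},\qquad0<s\le\eps .
\]
The substitution $(x,v)\mapsto(x+sv,-v)$ shows that the negative part of $\delta_{sv}\bar y$ has the same norm. Lemma~\ref{lem:mod} and Sobolev's inequality give $\|S_\eps\bar y\|_6+\eps^{-1}\|y-S_\eps\bar y\|\preceq\mu^{1/2}$. By H\"older's inequality on $Q$,
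\[
Y(\ell):=\|(w-\ell)_+\|_1\preceq\mu^{4/3}+\eps\mu .
\]
Since $Y'=-\mu$ almost everywhere, this means $-Y'\succeq\min\{Y^{3/4},Y/\eps\}$. Hence $Y(\ell_0)\le\eps^4$ for some $\ell_0\preceq\|w\|_1^{1/4}$, and $Y(\ell_0+\tau)\le\eps^4\exp(-\tau/(C\eps))$ for $\tau\ge0$. It follows that
\[
\|(w-\ell_0)_+\|_4^4=12\int_0^\infty\tau^2Y(\ell_0+\tau)\dd\tau\preceq\eps^7 .
\]
The same holds for $-w$. Lemma~\ref{lem:char} with $p=4$ yields $\|w\|_\infty\preceq\|w\|_1^{1/4}+\eps$, and \eqref{eq:energy} completes the proof.
\end{proof}

\section{The exact order of the error in $L^2$}\label{sec:L2}

\noindent
Let $f\in L^2(\R)$ and set $m=\omega(q,\eps)+\eps\|f\|$. Steps 1--3 bound the error from above, and Steps 4--6 bound it from below.

\step1
For $\tilde q\in H^1(\R)^3$, we have $(I-K)\chi\cdot\tilde q=v\cdot\tilde q$ and $\overline{\vd(\chi\cdot\tilde q)}=\dv A\tilde q$. Together with $\nabla u_0=\sigma q$ and $f=\gamma u_0-\dv Aq$, this gives
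\begin{align}\label{eq:rem}
\Le(\ue-u_0+\eps\chi\cdot\tilde q)=\eps^{-1}F-\dv G,
\end{align}
where
\begin{align}\label{eq:FG}
G=A(q-\tilde q),\qquad
F=-\sigma v\cdot(q-\tilde q)+\eps\big(\vd(\chi\cdot\tilde q)\big)^\perp+\eps^2\gamma\chi\cdot\tilde q .
\end{align}
The middle term of $F$ is even in $v$, while $\chi$ is odd. Therefore
\begin{align}\label{eq:mom}
\bar F=0,\qquad\overline{\chi F}=-\sigma G+\eps^2\gamma\,\overline{\chi\otimes\chi}\,\tilde q .
\end{align}
In this section we choose $\tilde q=S_\eps q$. Then $r=\ue-u_0+\eps\chi\cdot\tilde q$ belongs to $\VV_0$, and \eqref{eq:ell} and \eqref{eq:mod2} show that
\[
\|F\|+\|G\|+\eps\|\dv G\|\preceq m .
\]

\step2
For $y\in\VV$ we can write
\[
(\Le r,y)=\eps^{-1}(F,y^\perp)-(\dv G,\bar y-S_\eps\bar y)+(G,\nabla S_\eps\bar y).
\]
By \eqref{eq:mod2} and Lemma~\ref{lem:avg} with $b=0$,
\begin{align}\label{eq:dual}
|(\Le r,y)|\preceq m\,(\en{y}+\|\vd y\|).
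\end{align}
Equation \eqref{eq:rem} gives $\|\vd r\|\preceq m+\en r$. Taking $y=r$ and using \eqref{eq:coer}, we get $\en r^2\preceq m(m+\en r)$, and hence
\begin{align}\label{eq:r}
\en r+\|\vd r\|\preceq m .
\end{align}

\step3
Let $f'\in L^2(\R)$ be a second source, and mark the quantities that belong to it by a prime. By \eqref{eq:sym},
\[
(\ue-u_0,f')=(\check r,\Le\ue')=(\Le r,\check r')+(\Le r,u_0'+\eps\chi\cdot\tilde q').
\]
The first term on the right is $O(mm')$ by \eqref{eq:dual} and \eqref{eq:r}. By \eqref{eq:mom}, the second equals
\[
(G,\sigma q')+(\overline{\chi F},\tilde q')=(\sigma G,q'-\tilde q')+\eps^2(\gamma\chi\cdot\tilde q,\chi\cdot\tilde q'),
\]
which is also $O(mm')$. Moreover, $\|\ue^\perp\|\preceq\eps\|f\|$ by \eqref{eq:energy}. Taking the supremum over $\|f'\|\le1$, we conclude that
\begin{align}\label{eq:upper}
\|\ue-u_0\|\preceq\big(\omega(q,\eps)+\eps\|f\|\big)\big(\Omega(\eps)+\eps\big)+\eps\|f\| .
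\end{align}

\step4
Let $e=\ue-u_0\in\VV_0$ and $w=\ue^\perp+\eps\chi\cdot q$. Then
\[
\eps^{-2}(\sigma(I-K)w,w)=\eps^{-2}(\sigma(I-K)\ue,\ue)+\tfrac2\eps(\vd u_0,\ue)+(\sigma Aq,q).
\]
We evaluate the three terms on the right by testing $\Le\ue=f$ with $\ue$, testing it with $u_0$, and testing \eqref{eq:da} with $u_0$. They are equal to
\[
(f-\gamma\ue,\ue)-\tfrac1{2\eps}|\ue|^2_\Gamma,\qquad2(\gamma\ue-f,u_0),\qquad(f-\gamma u_0,u_0),
\]
respectively. Adding them gives the identity
\begin{align}\label{eq:id}
(f,e)=\eps^{-2}(\sigma(I-K)w,w)+(\gamma e,e)+\tfrac1{2\eps}|e|^2_\Gamma .
\end{align}

\step5
Since $\bar w=0$, we infer that $\|w\|+\eps^{1/2}|e|_\Gamma\preceq\eps(f,e)^{1/2}$. The transport equation can be written as
\[
\vd e=\eps(f-\gamma\ue)-\eps^{-1}\sigma(I-K)w,
\]
so that $\|\vd e\|\preceq\eps\|f\|+(f,e)^{1/2}$. We apply Lemma~\ref{lem:avg} to $u=e$ and $b=-\eps q$, for which $u^\perp-\chi\cdot b=w$. After division by $\eps$, it yields
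\begin{align}\label{eq:lower}
\omega(q,\eps)^2\preceq(f,\ue-u_0)+\eps^2\|f\|^2 .
\end{align}

\step6
The map $f\mapsto q$ is bounded from $H^{-1}(\R)$ to $L^2(\R)^3$, and thus compact on $L^2(\R)$. This implies $\Omega(t)\to0$ as $t\to0$. For a lower bound, let $u_0\in H_0^1(\R)$ solve $-\dv(\sigma^{-1}A\nabla u_0)=1$. This is the solution of \eqref{eq:da} for $f=1+\gamma u_0$, and $\|f\|_\infty\preceq1$ by the elliptic maximum estimate \cite[Theorem~8.16]{GT}. For $t\le1$, \eqref{eq:mod2} gives
\[
1\preceq\int_\R\eta_t=(Aq,\nabla\eta_t)\preceq t^{-1/2}\|q\|_{L^2(\R_t)}\preceq t^{-1/2}\omega(q,t).
\]
Hence $t\preceq\Omega(t)^2$. For this $f$ and small $\eps$, \eqref{eq:lower} also shows that $\eps\preceq\|\ue-u_0\|_1$.

\smallskip
The bound $\eps\preceq\Omega(\eps)^2$ allows us to absorb the terms $\eps\|f\|$ in \eqref{eq:upper} and, for small $\eps$, the term $\eps^2\|f\|^2$ in \eqref{eq:lower}. We arrive at the following result.

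\begin{theorem}\label{thm:L2}
Let (A1)--(A3) hold. Then \eqref{eq:upper} and \eqref{eq:lower} are valid for every $f\in L^2(\R)$, and $\eps\preceq\Omega(\eps)^2\to0$. There is $\eps_0=\eps_0(\R,c)>0$ such that, for $\eps\le\eps_0$,
\[
E_2(\eps)\approx\Omega(\eps)^2\qquad\text{and}\qquad E_p(\eps)\succeq\eps,\quad1\le p\le\infty .
\]
\end{theorem}

This contains Theorem~\ref{thm:main}(i). In particular, $E_2(\eps)=O(\eps^{2s})$ with $0<s\le\frac12$ holds if and only if $f\mapsto q$ is bounded from $L^2(\R)$ into the Nikolskii space $B^s_{2,\infty}(\RR^3)^3$.

\section{Uniform convergence to the diffusion approximation}\label{sec:unif}

\noindent
We continue to assume only (A1)--(A3), and we let $\eps\le\eps_0$.

\step1
Let $\|f\|_\infty\le1$. By the De Giorgi--Nash estimate up to the boundary \cite[Theorem~8.29]{GT}, there is $\beta=\beta(\R,c)\in(0,1)$ with $\|u_0\|_{C^{0,\beta}(\overline\R)}\preceq1$. For $0<t\le1$, the function $\phi=S_tu_0$ therefore satisfies
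\[
\|u_0-\phi\|_\infty\preceq t^\beta,\qquad\|\phi\|_\infty+\|\nabla\phi\|_\infty\preceq t^{-1}.
\]

\step2
Since $\ue-\phi\in\VV_0$, we have for every $\lambda>0$
\[
\ue-\phi=\lambda T_\lambda(u_0-\phi)+T_\lambda(f-\gamma\phi-\eps^{-1}\vd\phi)+\lambda T_\lambda(\ue-u_0).
\]
We estimate the first term by \eqref{eq:res} and the other two by Lemma~\ref{lem:trunc}. For the last one we use $\|\ue-u_0\|_\infty\preceq1$ and $\|\ue-u_0\|\preceq\Omega(\eps)^2$. The result is
\[
\|\ue-u_0\|_\infty\preceq t^\beta+t^{-1}(\lambda^{-1/8}+\eps)+\lambda\big(\Omega(\eps)^{1/2}+\eps\big).
\]
We may assume that $\Omega(\eps)\le1$, and we choose $t=\Omega(\eps)^{1/34}$ and $\lambda=t^{-16}$. Since $\eps\preceq\Omega(\eps)^2$, we obtain $E_\infty(\eps)\preceq\Omega(\eps)^{\beta/34}$.

\step3
Let $|g|\le1$ on $\D$, and let $z_0$ solve \eqref{eq:da} with source $\bar g$. By \eqref{eq:sym} and the symmetry of the diffusion problem,
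\[
(\ue-u_0,g)=(f,T_0\check g-z_0)=(f,T_0\bar g-z_0)+(f,T_0\check g^\perp).
\]
Lemma~\ref{lem:trunc} gives $\|T_0\check g^\perp\|_\infty\preceq\eps$. Hence $E_1(\eps)\preceq E_\infty(\eps)+\eps\preceq E_\infty(\eps)$, and the Riesz--Thorin theorem extends this bound to all $p$. We have shown:

\begin{theorem}\label{thm:unif}
Let (A1)--(A3) hold. There is $\theta=\theta(\R,c)>0$ such that, for $\eps\le\eps_0$ and $1\le p\le\infty$,
\[
E_p(\eps)\preceq E_\infty(\eps)\preceq\Omega(\eps)^\theta .
\]
\end{theorem}

Together with Theorem~\ref{thm:L2}, this proves Theorem~\ref{thm:main}(ii).

\section{Quantitative estimates in $L^2$}\label{sec:rate2}

\noindent
It remains to estimate $\Omega$ for concrete media. We assume that $0<\alpha\le\frac12$ and
\begin{itemize}
\item[(A4)] $\Sigma=\dR\cup\partial D_1\cup\dots\cup\partial D_N$, where $N\ge0$ and the $D_i$ are Lipschitz domains with closures in $\R$ and pairwise disjoint boundaries. The coefficient $\sigma$ is uniformly $\alpha$-H\"older continuous on each component of $\R\setminus\Sigma$, and its two one-sided limits differ at each point of $\Sigma\cap\R$.
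\end{itemize}
We write $a=1/\sigma$, $d=\dist(\cdot,\Sigma)$, and $\Sigma_t=\{x\in\R:d(x)<t\}$. Let $\|f\|\le1$ and $g_0=f-\gamma u_0$, so that $\|g_0\|+\|\nabla u_0\|\preceq1$.

\step1
We first reduce the problem to an estimate in the layer $\Sigma_t$. Let $|h|\le t\le1$. Choose $0\le\zeta\le1$ with $|\nabla\zeta|\le1/t$, such that $\zeta=1$ on $\R\setminus\Sigma_{3t}$ and $\zeta=0$ on $\Sigma_{2t}$ and outside $\R$. Testing \eqref{eq:da} with $\delta_{-h}(\zeta^2\delta_hu_0)$ gives
\[
|(A\delta_hq,\nabla(\zeta^2\delta_hu_0))|\le t\|g_0\|\,\|\nabla(\zeta^2\delta_hu_0)\| .
\]
Here $\delta_hq=a(\cdot+h)\nabla\delta_hu_0+(\delta_ha)\nabla u_0$, and $|\delta_ha|\preceq t^\alpha$ where $\zeta\ne0$. By ellipticity and Young's inequality,
\[
\|\zeta\delta_hq\|\preceq\|\zeta\nabla\delta_hu_0\|+t^\alpha\preceq\|(\delta_hu_0)\nabla\zeta\|+t^\alpha .
\]
Both $\|(\delta_hu_0)\nabla\zeta\|$ and $\|(1-\zeta)\delta_hq\|$ are $\preceq\|\nabla u_0\|_{L^2(\Sigma_{4t})}$. Thus
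\begin{align}\label{eq:red}
\omega(q,t)\preceq\|\nabla u_0\|_{L^2(\Sigma_{4t})}+t^\alpha .
\end{align}

\step2
For $x\in\R\setminus\Sigma$, let $\tilde a(x)$ be the mean of $a$ over $B(x,d(x)/2)$, and put $\tilde a=1$ elsewhere. Then $\tilde a\approx1$, and $|a-\tilde a|\preceq d^\alpha$ and $|\nabla\tilde a|\preceq d^{\alpha-1}$ in $\R\setminus\Sigma$. If $|h|=t$ and the segment $[x,x+h]$ lies in $\R\setminus\Sigma$, it follows that
\begin{align}\label{eq:da2}
|\delta_h\tilde a(x)|\preceq t\,(d(x)+t)^{\alpha-1}.
\end{align}
We claim that the following holds for all sufficiently small $s>0$. If $w\in H_0^1(\R)$ and $g\in L^2(\R)$ satisfy $-\dv(\tilde aA\nabla w)=g$ in $\Sigma_s$, then
\begin{align}\label{eq:rellich}
P(t):=\sup_{\tau\ge t}\frac1\tau\int_{\Sigma_\tau}|\nabla w|^2\preceq X:=s^{-1}\|\nabla w\|^2+s\|g\|^2\qquad\text{for all }t>0 .
\end{align}
This is proved in the next two steps.

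\step3
Cover $\Sigma$ by finitely many small open balls $B$ centered on $\Sigma$, such that in the concentric ball $4B$ the set $\Sigma$ is a Lipschitz graph in some direction $e$, $|e|=1$. At $\dR$, let $e$ point into $\R$. At an interface, let $e$ point to the side on which $a$ is smaller; by (A4), we may assume that the jump of $a$ is bounded away from zero in $4B$.

Fix one ball. Choose $0\le\psi\le1$ with $|\nabla\psi|\preceq1/s$, supported in $3B\cap\{d\le s/2\}$ and equal to one on $2B\cap\{d\le s/4\}$. Let $t\le s/8$ and $h=te$. By the choice of $e$, the function $\psi\,\delta_{-h}w$ vanishes outside $\R$ and is an admissible test function. Since $\|\delta_{-h}w\|\le t\|\nabla w\|$, we get
\[
\int\psi\tilde a\,A\nabla w\cdot\delta_{-h}\nabla w=O(tX).
\]
Write $|\xi|_A^2=\xi\cdot A\xi$. Using $|\xi'-\xi|_A^2=|\xi'|_A^2-|\xi|_A^2-2A\xi\cdot(\xi'-\xi)$ and then $|\delta_h\psi|\preceq t/s$, we find
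\begin{align*}
\int\psi\tilde a\,|\delta_{-h}\nabla w|_A^2=\int\delta_h(\psi\tilde a)\,|\nabla w|^2_A+O(tX)=\int\psi\,(\delta_h\tilde a)\,|\nabla w|_A^2+O(tX).
\end{align*}
Let $\Lambda_\pm=\{z\pm\tau e:z\in\Sigma\cap4B,\ 0<\tau<t\}$. On $\Lambda_-\cap\R\cap3B$, the translation by $h$ crosses the interface, and so $-\delta_h\tilde a\succeq1$ if $s$ is small. Almost everywhere else in $\R\cap3B$, \eqref{eq:da2} applies. A dyadic decomposition of $\Sigma_s$ gives $\int_{\Sigma_s}(d+t)^{\alpha-1}|\nabla w|^2\preceq s^\alpha P(t)$. Hence
\begin{align}\label{eq:sav}
\int\psi|\delta_{-h}\nabla w|^2+\int_{\Lambda_-}\psi|\nabla w|^2\preceq t\,(X+s^\alpha P(t)).
\end{align}

\step4
If $x\in\Lambda_+\cap B$, then $x-h\in\Lambda_-\cap2B$, and $\psi=1$ at both points. Since $\nabla w(x)=\nabla w(x-h)-\delta_{-h}\nabla w(x)$, the right-hand side of \eqref{eq:sav} bounds the integral of $|\nabla w|^2$ over $(\Lambda_+\cup\Lambda_-)\cap B$. For a fixed $\nu\in(0,1)$, these sets cover $\Sigma_{\nu t}$ up to a null set as $B$ varies. As $P$ is nonincreasing, we obtain
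\[
\frac1\tau\int_{\Sigma_\tau}|\nabla w|^2\preceq X+s^\alpha P(\tau)
\]
for $\tau\le\nu s/8$. For larger $\tau$ this is trivial. Taking the supremum gives $P(t)\preceq X+s^\alpha P(t)$. Since $P(t)$ is finite, \eqref{eq:rellich} follows for small $s$.

\step5
We now return from $\tilde a$ to $a$. With $H=(a-\tilde a)A\nabla u_0$, we have
\[
-\dv(\tilde aA\nabla u_0)=g_0+\dv H .
\]
Let $s_j=2^{-j}s$ and $M_j=s_j^{-1/2}\|\nabla u_0\|_{L^2(\Sigma_{s_j})}$. For $J\ge0$, we split $H=H_0+\dots+H_{J+1}$ by restricting it to the sets
\[
\R\setminus\Sigma_{s_0},\qquad\Sigma_{s_{j-1}}\setminus\Sigma_{s_j}\quad(1\le j\le J),\qquad\Sigma_{s_J}.
\]
Then $u_0=w_0+\dots+w_{J+1}$, where $w_j\in H_0^1(\R)$ solves the equation with coefficient $\tilde a$ and right-hand side $\dv H_j$, to which $g_0$ is added for $j=0$. The energy estimate gives $\|\nabla w_0\|\preceq1$ and $\|\nabla w_j\|\preceq s_{j-1}^{\alpha+1/2}M_{j-1}$ for $j\ge1$. For $j\le J$ we have $H_j=0$ in $\Sigma_{s_j}$, so \eqref{eq:rellich} applies to $w_j$ with $s_j$ in place of $s$. For $w_{J+1}$ we use the energy estimate directly. Altogether,
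\[
M_J\preceq s^{-1/2}+\sum_{j=0}^Js_j^\alpha M_j\preceq s^{-1/2}+s^\alpha\max_{j\le J}M_j .
\]
Fixing $s$ small enough, we conclude that $\sup_JM_J\preceq1$. Hence $\|\nabla u_0\|_{L^2(\Sigma_t)}\preceq t^{1/2}$ for all $t>0$.

\smallskip
Inserting this into \eqref{eq:red} and applying Theorem~\ref{thm:L2}, we obtain Theorem~\ref{thm:main}(iii) in the following form.

\begin{theorem}\label{thm:rate2}
Let (A1)--(A4) hold with $0<\alpha\le\frac12$. Then $\Omega(\eps)\preceq\eps^\alpha$, and
\[
\|\ue-u_0\|_{L^2(\D)}\preceq\eps^{2\alpha}\|f\|_{L^2(\R)}\qquad\text{for all }f\in L^2(\R).
\]
\end{theorem}

\section{Quantitative estimates in $L^p$}\label{sec:rateinf}

\noindent
Let $0<\alpha\le\frac12$, $\dR\in C^{1,\alpha}$, $\sigma\in C^{0,\alpha}(\overline\R)$, and $\|f\|_\infty\le1$. We shall estimate the remainder in the whole space and treat the boundary by the maximum principle. In this section, $q$ is no longer extended by zero.

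\step1
The Schauder estimate \cite[Theorems~8.33 and 8.34]{GT} gives $\|u_0\|_{C^{1,\alpha}(\overline\R)}\preceq1$. Thus $j=Aq$ is of class $C^{0,\alpha}$ and has bounded divergence. We extend it to $\RR^3$ with the same two properties and with support in a fixed ball.

By a partition of unity, it suffices to do so when $j$ has small support and $\R$ is locally given by $x_3>\varphi(x')$. Replacing $j=(j',j_3)$ by $(j',j_3-\nabla\varphi\cdot j')(x',x_3+\varphi(x'))$ preserves both properties and reduces the problem to $\varphi=0$. For $s>0$ we then set
\[
j'(x',-s)=-3j'(x',s)+4j'(x',2s),\qquad j_3(x',-s)=3j_3(x',s)-2j_3(x',2s).
\]
The extension is H\"older continuous across $x_3=0$, and its divergence at $(x',-s)$ is $-3(\dv j)(x',s)+4(\dv j)(x',2s)$, as required. This defines $q=A^{-1}j$ on $\RR^3$. We also extend $\sigma$ with the same bounds and H\"older constant, and we extend $\gamma$ by one.

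\step2
Let $\tilde q=\rho_\eps*q$, and define $F$ and $G$ on $\RR^3$ by \eqref{eq:FG}. They are supported in a fixed ball, and $|F|+|G|+\eps|\dv G|\preceq\eps^\alpha$. Let $r\in L^2\cap L^\infty$ be the solution of
\begin{align}\label{eq:whole}
\Le r=\eps^{-1}F-\dv G\qquad\text{in }\RR^3\times\V .
\end{align}
By \eqref{eq:rem}, the function $\ue-u_0+\eps\chi\cdot\tilde q-r$ solves the homogeneous equation in $\D$. The maximum principle gives
\begin{align}\label{eq:mp}
\|\ue-u_0\|_{L^\infty(\D)}\preceq\eps+\|r\|_\infty .
\end{align}
In the remaining steps, $O(\cdot)$ refers to the norm $\|\cdot\|_6$, and
\[
M=\eps^{-1}\|r^\perp\|_6+\eps^\alpha<\infty .
\]

\step3
Let $J=\eps^{-1}\overline{vr}+G=O(M)$ and $\Pi=\overline{(\chi\otimes v)r^\perp}=O(\eps M)$. We average \eqref{eq:whole} against $1$ and against $\eps\chi$. In view of \eqref{eq:mom}, this gives
\[
\dv J+\gamma\bar r=0,\qquad A\nabla\bar r+\dv\Pi+\sigma J=\eps^2\gamma\,\overline{\chi\otimes\chi}\,\tilde q-\eps\gamma\,\overline{\chi r^\perp}=O(\eps^\alpha M),
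\]
where $\dv\Pi$ is taken row by row. Now let $\tilde\sigma=\rho_\eps*\sigma$ and $\tilde a=1/\tilde\sigma$. Then $|\sigma-\tilde\sigma|+\eps|\nabla\tilde\sigma|\preceq\eps^\alpha$, and therefore
\[
J=-\tilde aA\nabla\bar r-\dv(\tilde a\Pi)+O(\eps^\alpha M).
\]
Let $y$ solve $y-\dv A\nabla y=\dv\dv(\tilde a\Pi)$ in $\RR^3$. By Mikhlin's multiplier theorem, $y=O(\eps M)$. For $\phi=\bar r-\tilde\sigma y$ we have $\tilde a\nabla\bar r=\tilde a\nabla\phi+\nabla y+O(\eps^\alpha M)$. Substitution into $\dv J+\gamma\bar r=0$ yields
\begin{align}\label{eq:phi}
-\dv(\tilde aA\nabla\phi)+\gamma\phi=(1-\gamma\tilde\sigma)y+\dv H,\qquad H=O(\eps^\alpha M).
\end{align}

\step4
The coefficient $\tilde a$ is smooth, and its $C^{0,\alpha}$ norm is bounded uniformly in $\eps$. The functions $\phi$, $y$, and $H$ belong to $L^2\cap L^6$. The interior $W^{1,p}$ estimate for continuous coefficients \cite[Chapter~7]{GM} bounds $\nabla\phi$ in $L^p$ on a unit ball by the $L^p$ norms of $\phi$, $y$, and $H$ on the doubled ball. Summing over balls for $p=2$ and $p=6$, we get $\phi\in H^1(\RR^3)$ and $\|\nabla\phi\|_6\preceq\|\phi\|_6+\eps^\alpha M$. Testing \eqref{eq:phi} with $\phi^5$ and using Young's inequality gives
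\[
\|\phi\|_6^6\preceq\|y\|_6\|\phi\|_6^5+\|H\|_6^2\|\phi\|_6^4 .
\]
With $z=r-\phi=r^\perp+\tilde\sigma y$, we thus have
\begin{align}\label{eq:split}
\|\phi\|_{W^{1,6}(\RR^3)}\preceq\eps^\alpha M,\qquad\|z\|_6\preceq\eps M .
\end{align}

\step5
To bound $M$, let $0<\nu\le1$ and $\lambda=\nu\eps^{-2}$. For $w=\lambda T_\lambda g$ on $\RR^3$, \eqref{eq:coer} and \eqref{eq:res} give $\eps^{-2}\|w^\perp\|^2\preceq\lambda\|g\|^2$ and $\|w^\perp\|_\infty\le2\|g\|_\infty$. By interpolation,
\[
\|(\lambda T_\lambda g)^\perp\|_6\preceq\nu^{1/6}\|g\|_6 .
\]
We apply this to the first term in $z=\lambda T_\lambda z+T_\lambda\Le z$, and \eqref{eq:res} to the second. Since $z^\perp=r^\perp$, we obtain
\[
\eps^{-1}\|r^\perp\|_6\preceq\nu^{1/6}\eps^{-1}\|z\|_6+\nu^{-1}\eps\|\Le z\|_6 .
\]
By \eqref{eq:whole}, $\eps\|\Le z\|_6\preceq\eps^\alpha+\|\phi\|_{W^{1,6}}$. Inserting \eqref{eq:split} leads to
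\[
M\preceq\nu^{1/6}M+\nu^{-1}\eps^\alpha(1+M).
\]
We first fix $\nu$ small and then take $\eps$ small. It follows that $M\preceq\eps^\alpha$.

\step6
By \eqref{eq:split} and Sobolev's embedding, $\|\phi\|_\infty\preceq\eps^{2\alpha}$ and $\|z\|_6\preceq\eps^{1+\alpha}$. Lemma~\ref{lem:char} with $p=6$ and $\ell=\|\phi\|_\infty$ now gives
\[
\|r\|_\infty\preceq\eps^{2\alpha}+\eps^{1/2+\alpha}+\eps^{1+\alpha}\preceq\eps^{2\alpha}.
\]

\smallskip
By \eqref{eq:mp}, $E_\infty(\eps)\preceq\eps^{2\alpha}$. Theorem~\ref{thm:unif} carries this over to all $p$, which proves Theorem~\ref{thm:main}(iv).

\begin{theorem}\label{thm:rateinf}
Let (A1)--(A3) hold, and let $\dR\in C^{1,\alpha}$ and $\sigma\in C^{0,\alpha}(\overline\R)$ with $0<\alpha\le\frac12$. Then, for small $\eps$ and $1\le p\le\infty$,
\[
\|\ue-u_0\|_{L^p(\D)}\preceq\eps^{2\alpha}\|f\|_{L^p(\R)}\qquad\text{for all }f\in L^p(\R).
\]
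\end{theorem}

\section{Optimality of the rates}\label{sec:sharp}

\noindent
We assume \eqref{eq:iso} and $0\in\R$, and $\gamma$ is arbitrary subject to (A2). For a fixed bounded source, \eqref{eq:lower} implies
\begin{align}\label{eq:low1}
\omega(q,\eps)^2\preceq\|\ue-u_0\|_1+\eps^2 .
\end{align}
It therefore suffices to construct solutions of \eqref{eq:da} with bounded $f$ and irregular $q$.

\step1
Consider the layered medium
\[
\sigma^{-1}=2+\sum_{j\ge1}b_j\cos(2^jNx_1),\qquad b_j\ge0,\quad\sum_jb_j\le1 .
\]
Let $Y(x_1)=\int_0^{x_1}\sigma$ and $u_0=\phi(Y)\psi(x_2,x_3)$. Here $\phi$ and $\psi$ are smooth with small support, and $\phi=1$ and $\psi=x_2$ near the origin. Then
\[
\dv q=\sigma\phi''(Y)\psi+\sigma^{-1}\phi(Y)\Delta\psi
\]
is bounded, and so is $f$. In a fixed cube around the origin, $q=(0,\sigma^{-1},0)$. We fix $N$ so large that this cube contains the interval $|x_1|\le2\pi/N$ of the first axis. Parseval's identity, applied to the shift by $t_j=2^{-j}\pi/N$ in $x_1$, then shows that
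\[
\omega(q,t)\succeq b_j\qquad\text{for }t\ge t_j .
\]

\step2
For $b_j=(2^\alpha-1)2^{-j\alpha}$, the coefficient $\sigma^{-1}$ is a Weierstrass function of class $C^{0,\alpha}$, and $\omega(q,\eps)\succeq\eps^\alpha$.

Next, let $\vartheta(t)\to0$ as $t\to0$, where we may assume $\vartheta(t)\ge t$. Choose $j_1<j_2<\dots$ such that $\vartheta\le8^{-n}$ on $(0,t_{j_n}]$. Put $b_{j_n}=2^{-n}$, and $b_j=0$ otherwise. Then $\sigma$ is continuous, and $\omega(q,\eps)^2\succeq4^{-n}\ge2^n\vartheta(\eps)$ for $t_{j_{n+1}}\le\eps\le t_{j_n}$.

\step3
Finally we use Kellogg's checkerboard \cite{Ke}. For $0<\beta<\frac12$, let $\sigma=1$ where $x_1x_2>0$, and $\sigma=\cot^2(\beta\pi/4)$ where $x_1x_2<0$. In polar coordinates $(\varrho,\varphi)$ of the $(x_1,x_2)$ plane, define
\[
\Theta(\varphi)=\begin{cases}\cos\beta(\varphi-\frac\pi4),&0\le\varphi\le\frac\pi2,\\[1mm]
-\cot\frac{\beta\pi}4\,\sin\beta(\varphi-\frac{3\pi}4),&\frac\pi2\le\varphi\le\pi,\end{cases}
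\]
and $\Theta(\varphi+\pi)=-\Theta(\varphi)$. Both $\Theta$ and $\Theta'/\sigma$ are continuous, so $\dv(\sigma^{-1}\nabla(\varrho^\beta\Theta))=0$. Let $u_0=\varrho^\beta\Theta(\varphi)\zeta(\varrho)\zeta(x_3)$, with a smooth cutoff $\zeta$ of small support that equals one near zero. The gradient of $\zeta(\varrho)\zeta(x_3)$ is tangential to the interfaces, and hence $f$ is bounded. Near the origin, $q$ is nonzero, independent of $x_3$, and homogeneous of degree $\beta-1$. Scaling in the set $\{\varrho<\eps\}$ gives $\omega(q,\eps)\succeq\eps^\beta$.

\smallskip
In view of \eqref{eq:low1}, these examples prove the following statement, and with it Theorem~\ref{thm:main}(v).

\begin{theorem}\label{thm:sharp}
Let (A1) and \eqref{eq:iso} hold, let $0<\alpha\le\frac12$ and $0<\beta<\frac12$, and let $\vartheta(\eps)\to0$. In each of the following cases there are a coefficient $\sigma$ with positive upper and lower bounds and a bounded source $f$ such that, for all small $\eps$:\\
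(a) $\sigma\in C^{0,\alpha}(\overline\R)$ and $\|\ue-u_0\|_1\succeq\eps^{2\alpha}$;\\
(b) $\sigma\in C(\overline\R)$ and $\|\ue-u_0\|_1\ge\vartheta(\eps)$;\\
(c) $\sigma$ is constant on each of four quadrants and $\|\ue-u_0\|_1\succeq\eps^{2\beta}$.
\end{theorem}

\section{Discussion}\label{sec:disc}

\noindent
By the maximum principle, inflow data of size $O(\eps)$ in $L^\infty(\Gamma_-)$ change $\ue$ by $O(\eps)$. All upper bounds therefore persist for such data, up to an additive term $O(\eps)$.

The geometric hypotheses cannot simply be omitted. The checkerboard loses the rate $O(\eps)$ as soon as its contrast exceeds $\cot^2(\pi/8)=3+2\sqrt2$, so the interfaces in (A4) may not be allowed to cross. Theorem~\ref{thm:rateinf} does not extend to all Lipschitz domains. Indeed, \eqref{eq:id} shows that $\eps^{-1}\ue^\perp\to-\chi\cdot q$ in $L^2$. An error of order $\eps$ in $L^\infty$ thus forces $\nabla u_0$ to be bounded, and this fails in general at a reentrant edge.

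Some questions are not settled here. We do not know whether the rate $O(\eps)$ holds in $L^\infty$ when $\sigma$ jumps across a smooth interface. Our proof of Theorem~\ref{thm:rate2} uses that the jump does not vanish along an interface, which may be unnecessary. Finally, (A3) is more restrictive than the abstract conditions on $K$ in \cite{ES}. We used the evenness of the kernel in \eqref{eq:sym} and \eqref{eq:mom}, and its boundedness for $\chi$ and in Lemma~\ref{lem:char}.

\end{document}
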